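\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{question*}{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Projective dimensions over Nakayama algebras]{On the projective dimensions of simple modules over Nakayama algebras}
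\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bijection between Nakayama algebras and closed walks on the non-negative integers from which the finitistic dimension and the projective dimensions of all simple modules can be read off. For linear Nakayama algebras, this refines the theorem of Kl\'asz, Marczinzik, Mellit, Rubey and Stump that the global dimension is distributed like the height of Dyck paths, and it gives an explicit bijection asked for by Rubey. For cyclic Nakayama algebras, it yields the number of algebras of each finite global dimension, which solves an enumeration problem of the same authors. We also determine which multisets occur as the projective dimensions of the simple modules when the global dimension is finite.
\end{abstract}

\maketitle

\section{Introduction}

The global dimension of a finite-dimensional algebra is the largest projective dimension of a simple module. The list of all these projective dimensions is a much finer invariant, and it carries information also when the global dimension is infinite. In that case one studies in addition the \Dfn{finitistic dimension}, the supremum of the finite projective dimensions of finitely generated modules.

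This article describes these invariants for Nakayama algebras, that is, for algebras whose indecomposable modules are uniserial. The quiver of a connected Nakayama algebra is an oriented line or an oriented cycle, and the algebra is called \Dfn{linear} or \Dfn{cyclic} accordingly. It is determined by its Kupisch series, which lists the dimensions of the indecomposable projective modules. Its resolution quiver determines a positive integer~$s$, the total weight, and by a theorem of Shen~\cite{S} the global dimension is finite precisely when $s=1$. Definitions are given in Section~\ref{sec:prelim}.

The following results on the distribution of the global dimension among Nakayama algebras with $n$ simple modules are closest to this article.
\begin{enumerate}
\item Kl\'asz, Marczinzik, Mellit, Rubey and Stump~\cite{KMMRS} proved that on connected linear algebras it is distributed like the height of Dyck paths of semilength $n-1$. They use a separate bijection for each upper bound on the global dimension, followed by a generating function argument. Rubey~\cite{Rub} subsequently asked for one explicit bijection between the two statistics.
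\item Among cyclic algebras, several special classes have been enumerated: those of global dimension two and the quasi-hereditary ones~\cite{MRS}, see also~\cite{MS}, and those of magnitude one, including the sincere ones~\cite{KMMRS}. The enumeration of all cyclic algebras of finite global dimension is stated as an open problem in~\cite{KMMRS}.
\item If $2j>0$ is the smallest even projective dimension of a simple module, then the global dimension is at most $n+j-1$ by~\cite{MM}. For each $1\le j\le n-1$, exactly one algebra attains this bound~\cite{MMZ}.
\end{enumerate}
This suggests the following question.

\begin{question*}
Is there one lattice path model for all Nakayama algebras that displays the projective dimension of every simple module?
\end{question*}

A \Dfn{closed walk} of semilength $n$ is a sequence of $2n$ non-negative integers, taken up to rotation, in which cyclically consecutive entries differ by one. We call a closed walk $W$ \Dfn{tall} if $\max W>2\min W$. Consider an up step from $\alpha$ to $\alpha+1$, and let $\alpha+\beta$ be the largest value that the walk takes before it next returns to $\alpha$. The \Dfn{degree} of this step is
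\[
\min(2\alpha,\,2\beta-1).
\]
Our main result answers the question, with no assumption on the quiver or on the global dimension.

\begin{theorem}\label{thm:main}
For all $n,s\ge1$ there is an explicit bijection $\Phi_s$ from Kupisch series of length $n$ and total weight $s$, up to rotation, to tall closed walks of semilength $n$. If the Kupisch series of $A$ is sent to $W$, then
\[
\findim A=\max W-1 .
\]
For $s=1$, the multiset of projective dimensions of the simple $A$-modules is the multiset of degrees of the up steps of $W$. For $s\ge2$, the same holds after every even degree is replaced by $\infty$.
\end{theorem}

For linear algebras we obtain the following refinement of \cite[Theorem~1.1]{KMMRS}. The depth of a vertex in a rooted tree is its distance from the root, and its height is its largest distance from a descendant.

\begin{theorem}\label{thm:linear}
There is an explicit bijection $A\mapsto T$ from connected linear Nakayama algebras with $n$ simple modules to ordered rooted trees with $n$ vertices such that
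\[
\sum_{S\text{ simple}}q^{\pdim S}=\sum_{v\in T}q^{\min(2\depth(v),\,2\height(v)+1)} .
\]
Moreover, $\gldim A$ is the height of the Dyck path of $T$.
\end{theorem}

For cyclic algebras, Dyck paths are replaced by \Dfn{balanced necklaces}, which are cyclic words in $n$ up steps and $n$ down steps. The height $h(N)$ of such a necklace is the difference between the highest and the lowest point of the path it describes.

\begin{theorem}\label{thm:cyclic}
Let $A$ range over the isomorphism classes of cyclic Nakayama algebras with $n$ simple modules and finite global dimension, and let $2j(A)$ be the smallest even projective dimension of a simple $A$-module. Then
\[
\sum_A q^{\gldim A}\,u^{j(A)}=\sum_N\ \sum_{j=1}^{h(N)-1}q^{h(N)+j-1}\,u^j,
\]
where $N$ ranges over the balanced necklaces of length $2n$. The number of these algebras is
\[
\frac1{2n}\sum_{d\mid n}\varphi(n/d)\left(4^d-2\binom{2d}{d}\right),
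\]
where $\varphi$ is Euler's totient function.
\end{theorem}

In Section~\ref{sec:cyclic} we also give a closed formula for the number of these algebras with global dimension at most $g$, and we show that their average global dimension is asymptotic to $\frac12\pi^{3/2}\sqrt n$. Finally, Theorem~\ref{thm:profiles} lists all multisets of projective dimensions that occur in finite global dimension.

The proof starts from two earlier ideas. Reading projective dimensions from the tree of the map $i\mapsto i+c_i$ is the method of~\cite{KMMRS} in the linear case. Our encoding of a Kupisch series by a cycle of trees and one free integer is analogous to the encoding of periodic parallelogram polyominoes by Boussicault and Laborde-Zubieta~\cite{BLZ}, where the free integer is the intrinsic thickness. In fact, the totals in Theorem~\ref{thm:cyclic} are also the coefficients of their generating function for strips of fixed thickness, see \cite[Section~5]{ABLP}, so this sequence of numbers is not itself new. The main new ingredient is the passage from cycles of trees to tall walks in Section~\ref{sec:walks}.

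\section{Preliminaries on Nakayama algebras and closed walks}\label{sec:prelim}

\subsection{Algebraic properties of Nakayama algebras}

Algebras are basic and finite-dimensional over an algebraically closed field, modules are finitely generated right modules, and $J$ is the Jacobson radical. For the standard facts below see \cite{ARS,MRS}.

A \Dfn{Kupisch series} of length $n$ is an $n$-periodic sequence $(c_i)_{i\in\ZZ}$ of positive integers with $c_{i+1}+1\ge c_i$, written $[c_0,\dots,c_{n-1}]$. Its algebra $A$ is the path algebra of the oriented cycle on $\ZZ/n\ZZ$ modulo the paths of length $c_i$ starting at $i$. The simple module $S_i$ is projective if and only if $c_i=1$. If this never happens, $A$ is cyclic. If it happens $k\ge1$ times in a period, $A$ is a product of $k$ connected linear algebras. Isomorphism classes of connected Nakayama algebras correspond bijectively to rotation classes of Kupisch series with at most one entry $1$ in a period.

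Following Gustafson~\cite{Gus}, we put $f(i)=i+c_i$. The maps $f\colon\ZZ\to\ZZ$ arising in this way are the non-decreasing maps with $f(i)>i$ and $f(i+n)=f(i)+n$. Rotating the series conjugates $f$ by a translation. For $a\le b\le f(a)$ let $M(a,b)=e_aA/e_aJ^{b-a}$. The modules $M(a,b)$ with $a<b$ are the indecomposable modules, $S_i=M(i,i+1)$, and
\begin{equation}\label{eq:syzygy}
\Omega M(a,b)\cong M(b,f(a))\qquad\text{for }a<b\le f(a).
\end{equation}

The \Dfn{resolution quiver}~\cite{Rin1} is the graph of the map induced by $f$ on $\ZZ/n\ZZ$. Let $m$ be the number of vertices on its cycles, and call an integer \Dfn{cyclic} if its residue is one of them. We list the cyclic integers as $\dots<z_0<z_1<\cdots$, so that $z_{t+m}=z_t+n$. The map $f$ permutes the cyclic residues, and hence restricts to an order-preserving bijection of the cyclic integers. Thus there is an integer $s\ge1$ with
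\[
f(z_t)=z_{t+s}\qquad\text{for all }t.
\]
We call $s$ the \Dfn{total weight}. Since $\sum_{t=1}^m c_{z_t}=sn$, it is the sum of the weights of the cycles in the sense of~\cite{S}.

For $i\in\ZZ$, let $\depth(i)\le n$ be the least $k\ge 0$ such that $f^k(i)$ is cyclic. If $f^k(i)=z_t$, the \Dfn{level} of $i$ is $\ell(i)=t-ks$, which does not depend on $k$. The function $\ell$ is non-decreasing and satisfies
\[
\ell(z_t)=t,\qquad \ell(f(i))=\ell(i)+s,\qquad \ell(i+n)=\ell(i)+m .
\]
Let $\kappa(u,v)$ be the least $k\ge 0$ with $f^k(u)=f^k(v)$. It is finite if and only if $\ell(u)=\ell(v)$. Each level contains exactly one cyclic integer, so $\depth(i)=\kappa(i,z_{\ell(i)})$.

\begin{lemma}\label{lem:pdim}
For $a<b\le f(a)$ we have
\[
\pdim M(a,b)=\begin{cases}
2\kappa(a,b)-1&\text{if }\ell(b)=\ell(a),\\
2\kappa(b,f(a))&\text{if }\ell(b)=\ell(a)+s,\\
\infty&\text{otherwise.}
\end{cases}
\]
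\end{lemma}

\begin{proof}
By \eqref{eq:syzygy}, the syzygies of index $2k$ and $2k+1$ are $M(f^k(a),f^k(b))$ and $M(f^k(b),f^{k+1}(a))$, up to and including the first one that vanishes. That one therefore has index $\min(2\kappa(a,b),\,2\kappa(b,f(a))+1)$. Since $\ell(f(a))=\ell(a)+s\ne\ell(a)$, at most one of the two terms is finite.
\end{proof}

As $\ell$ is non-decreasing and surjective, $\ell(i+1)-\ell(i)$ is $1$ for $m$ residues $i$ and $0$ for the others. This gives the following statement, which contains Shen's criterion.

\begin{corollary}\label{cor:parity}
Exactly $n-m$ simple modules have finite odd projective dimension. The other $m$ are the $S_i$ with $\ell(i+1)=\ell(i)+1$. Their projective dimensions are even if $s=1$ and infinite if $s\ge2$.
\end{corollary}

\subsection{Dyck paths and closed walks}

We write $U$ and $D$ for up and down steps, and $|X|$ for the semilength of a Dyck path $X$. A closed walk is regarded as a periodic path that is infinite in both directions. Its steps are always counted in one period of length $2n$.

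In a Dyck path or a closed walk, an up step starting at height $\alpha$ is \Dfn{matched} with the first later down step ending at height $\alpha$. The part of the path that begins with the former and ends with the latter is the \Dfn{arch} of the step. We call $\alpha$ its \Dfn{base}. If the highest point of the arch is $\alpha+\beta$, we call $\beta$ its \Dfn{rise}. Any two arches are nested or have no step in common.

We identify an ordered rooted tree with the Dyck path obtained by walking around it. The height of the path is the height of the root. The non-root vertices of height $k$ correspond to the up steps of rise $k+1$.

An up step of a closed walk, and likewise its arch, is called \Dfn{even} or \Dfn{odd} according to the parity of its degree. Thus it is even, of degree $2\alpha$, if $\beta>\alpha$, and odd, of degree $2\beta-1$, if $\beta\le\alpha$.

\begin{lemma}\label{lem:tall}
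A closed walk $W$ is tall if and only if it has an even step. In this case the smallest even degree is $2\min W$, and the largest degree is $\max W-1$.
\end{lemma}

\begin{proof}
Let $H=\max W$. An even step with base $\alpha$ forces $H\ge2\alpha+1>2\min W$. Conversely, let $W$ be tall. For each $\alpha$ with $\min W\le\alpha<H$, some arch with base $\alpha$ contains a highest point and so has rise $H-\alpha$. For $\alpha=\min W$ this arch is even, and for $\alpha=\lfloor H/2\rfloor$ it has degree $H-1$. Finally, every step satisfies $\min(2\alpha,2\beta-1)\le\alpha+\beta-\frac12<H$.
\end{proof}

\begin{example}\label{ex:walk}
The following tall closed walk has semilength $6$, minimum $1$ and maximum $5$. Each up step is labelled with its degree. The even steps and the steps matched with them are drawn in blue.
\[
\begin{tikzpicture}[scale=0.6]
\draw[dotted] (0,0) grid (12,5);
\foreach \y in {0,...,5} \node[left] at (-0.2,\y) {\scriptsize$\y$};
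\draw[line width=1] (0,1)--(4,5)--(7,2)--(8,3)--(10,1)--(11,2)--(12,1);
\draw[blue,line width=2.2] (0,1)--(2,3);
\draw[blue,line width=2.2] (6,3)--(7,2);
\draw[blue,line width=2.2] (9,2)--(10,1);
\foreach \x/\y/\d in {0.25/1.8/2,1.25/2.8/4,2.25/3.8/3,3.25/4.8/1,7.25/2.8/1,10.25/1.8/1}
  \node at (\x,\y) {\small$\d$};
\end{tikzpicture}
\]
\end{example}

\section{The projective dimensions of the simple modules}\label{sec:main}

This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:linear}. We encode a Kupisch series by a cyclic sequence of pairs of trees, express the homological dimensions in these terms, and then reassemble the trees into a walk.

\subsection{Nakayama algebras and necklaces of trees}

A \Dfn{tree necklace} is a cyclic sequence of $m\ge1$ pairs $(L_t,R_t)$ of ordered rooted trees, taken up to rotation. We extend it $m$-periodically to all $t\in\ZZ$. Its \Dfn{size} is $\sum_{t=1}^m(1+|L_t|+|R_t|)$.

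A Kupisch series determines a tree necklace as follows. The fibre $f^{-1}(z_t)$ is finite and contains exactly one cyclic integer, namely $z_{t-s}$. The \Dfn{left tree} $L_t$ and the \Dfn{right tree} $R_t$ both have the root $z_t$. The children of the root in $L_t$ are the elements of the fibre below $z_{t-s}$, and those in $R_t$ are the elements above $z_{t-s}$. The children of any other vertex $v$ are the elements of $f^{-1}(v)$. Children are ordered increasingly.

These trees are finite. Every non-cyclic integer $v$ is a vertex of exactly one of them, at distance $\depth(v)$ from the root. Translation by $n$ carries $(L_t,R_t)$ to $(L_{t+m},R_{t+m})$, so we obtain a tree necklace of size $n$.

Let $v$ have depth $k\ge1$ in $L_t$. Then $\ell(v)=t-ks$ and $f^{k-1}(v)<z_{t-s}=f^{k-1}(z_{\ell(v)})$, so $v<z_{\ell(v)}$. The same argument applies to $R_t$. Hence, for non-cyclic $v$,
\begin{equation}\label{eq:side}
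v\text{ lies in a left tree}\iff v<z_{\ell(v)} .
\end{equation}

\begin{proposition}\label{prop:trees}
For fixed $n,s\ge1$, this construction is a bijection from Kupisch series of length $n$ and total weight $s$, up to rotation, to tree necklaces of size $n$.
\end{proposition}

\begin{proof}
Take a tree necklace of size $n$. Let $V$ be the disjoint union of all $L_t$ and $R_t$, $t\in\ZZ$, with the roots of $L_t$ and $R_t$ identified to a vertex $z_t$. Define $F\colon V\to V$ by $F(z_t)=z_{t+s}$ and by sending every other vertex to its parent. Each fibre of $F$ is finite and linearly ordered. Over a non-root vertex we use the order of its children. Over $z_t$ we list its children in $L_t$, then $z_{t-s}$, then its children in $R_t$.

We claim that $V$ has a unique linear order that extends the orders of the fibres, satisfies $z_t<z_{t+1}$, and makes $F$ non-decreasing. Let $V_k$ be the set of vertices of depth at most $k$. Then $V_{k+1}=F^{-1}(V_k)$, and $V_k=V$ for large $k$. The order on $V_0$ is prescribed. Given the order on $V_k$, we are forced to order $V_{k+1}$ by comparing images under $F$ first and positions within a fibre second. This extends the order on $V_k$. For $k=0$ the reason is that $F$ is strictly increasing on $V_0$. For $k\ge1$, the orders on $V_{k+1}$ and $V_k$ arise by the same rule from those on $V_k$ and $V_{k-1}$, which are compatible by induction. This proves the claim.

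By the same induction, every interval of $V_k$ is finite and every element of $V_k$ lies between two of the $z_t$. So we may identify the ordered set $V$ with $\ZZ$, uniquely up to translation. The shift $t\mapsto t+m$ induces a permutation of $V$ that commutes with $F$. It preserves the order, by uniqueness. It has $n$ orbits and moves $z_0$ upwards, so it is the translation by $n$.

If $F(v)\le v$, then $F^{k+1}(v)\le F^k(v)$ for all $k$, which fails as soon as $F^k(v)\in V_0$. Thus $F(v)>v$, and $F$ belongs to a Kupisch series of length $n$. Its cyclic integers are the $z_t$, its total weight is $s$, and its tree necklace is the given one. Conversely, if the necklace comes from a Kupisch series of total weight $s$, then the usual order of $\ZZ$ has the properties in the claim. So we recover that series up to rotation.
\end{proof}

For a tree necklace we put
\begin{equation}\label{eq:alpha}
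\mu_t=\max\big(\height(L_t),\,\height(R_t)-1\big),\qquad
\alpha_t=\max_{k\ge0}\,(\mu_{t+k}-k).
\end{equation}
Both sequences are non-negative and $m$-periodic. In the next three lemmas, $A$ is the algebra of a Kupisch series and $(L_t,R_t)$ is its tree necklace.

\begin{lemma}\label{lem:odd}
For $k\ge1$, the number of simple modules of projective dimension $2k-1$ is the number of up steps of rise $k$ in $L_1,R_1,\dots,L_m,R_m$.
\end{lemma}

\begin{proof}
Let $n_k$ be the number of residue classes modulo $n$ in $f^k(\ZZ)$. Since $f^k$ is non-decreasing and commutes with translation by $n$, exactly $n_k$ residues $i$ satisfy $f^k(i)<f^k(i+1)$. So $n_{k-1}-n_k$ residues satisfy $\kappa(i,i+1)=k$. By Lemma~\ref{lem:pdim}, these give the simple modules of projective dimension $2k-1$. On the other hand, $f^k(\ZZ)$ consists of the cyclic integers and the non-root vertices of height at least $k$. So $n_{k-1}-n_k$ also counts the non-root vertices of height $k-1$ in one period.
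\end{proof}

\begin{lemma}\label{lem:even}
If $s=1$, the multiset of even projective dimensions of simple modules is $\{2\alpha_1,\dots,2\alpha_m\}$.
\end{lemma}

\begin{proof}
For $t\in\ZZ$, let $i_t$ be the largest integer of level $t-1$, so that $i_t+1$ is the smallest integer of level $t$. By Corollary~\ref{cor:parity}, the simple modules in question are $S_{i_1},\dots,S_{i_m}$. Fix $t$ and write $i=i_t$. The integers $i+1\le z_t\le f(i)$ all have level $t$. As $f$ is non-decreasing, Lemma~\ref{lem:pdim} gives
\[
\tfrac12\pdim S_i=\kappa(i+1,f(i))=\max\big(\depth(i+1),\,\depth(f(i))\big).
\]

Again by monotonicity, $i+1$ has the largest depth among the integers $v\le z_t$ of level $t$. By \eqref{eq:side}, such an integer of depth $r$ exists if and only if $\height(L_{t+r})\ge r$. Similarly, $i$ has the largest depth among the integers $v\ge z_{t-1}$ of level $t-1$, and such an integer of depth $r+1$ exists if and only if $\height(R_{t+r})\ge r+1$. Therefore, for $k\ge1$,
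\begin{align*}
\pdim S_{i_t}\ge2k
&\iff \depth(i+1)\ge k\ \text{ or }\ \depth(i)\ge k+1\\
&\iff \mu_{t+r}\ge r\ \text{ for some }r\ge k\\
&\iff \alpha_{t+k}\ge k .
\end{align*}
As $t$ runs through a period, so does $t+k$. Hence both multisets have $m$ elements, and for each $k\ge1$ they have equally many elements that are at least $2k$.
\end{proof}

Other descriptions of the finitistic dimension of a Nakayama algebra are due to Ringel~\cite{Rin2}. What matters here is that the following one does not involve $s$. For linear algebras it corresponds to the criterion on siblings in \cite[Section~3]{KMMRS}.

\begin{lemma}\label{lem:findim}
Let $\lambda=\max_t\height(L_t)$ and $\rho=\max_t\height(R_t)$. Then
\[
\findim A=\max(2\lambda,\,2\rho-1).
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:pdim} and \eqref{eq:side} throughout. Let $v$ have level $t$. If $v$ has depth $\lambda\ge1$ in a left tree, then $z_{t-s}<v<z_t=f(z_{t-s})$, and $M(z_{t-s},v)$ has projective dimension $2\lambda$. If $v$ has depth $\rho\ge1$ in a right tree, then $z_t<v<f(z_t)$, and $M(z_t,v)$ has projective dimension $2\rho-1$. This proves the lower bound.

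Now let $u<v$ both have level $t$, and let $k=\kappa(u,v)$. Then $f^{k-1}(u)<f^{k-1}(v)$, so $f^{k-1}(u)<f^{k-1}(z_t)$ or $f^{k-1}(v)>f^{k-1}(z_t)$. That is, $u$ has depth at least $k$ in a left tree, or $v$ has depth at least $k$ in a right tree.

If $\pdim M(a,b)=2k-1$, we apply this to $(u,v)=(a,b)$ and get $k\le\max(\lambda,\rho)$. If $\pdim M(a,b)=2k>0$, we apply it to $(u,v)=(b,f(a))$. In the second alternative $a$ is a child of $v$ in a right tree, so we get $k\le\max(\lambda,\rho-1)$. In both cases the projective dimension is at most $\max(2\lambda,2\rho-1)$.
\end{proof}

\subsection{Necklaces of trees and tall walks}\label{sec:walks}

An $m$-periodic sequence of non-negative integers $\alpha_t$ with $\alpha_{t+1}\le\alpha_t+1$ is the sequence of bases of the up steps of a unique closed walk of semilength $m$. We call $t$ a \Dfn{peak} if $\alpha_{t+1}\le\alpha_t$, that is, if the $t$-th up step is followed by a down step.

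A \Dfn{decorated walk} is a cyclic sequence of $m\ge1$ triples $(\alpha_t,X_t,Y_t)$, where the $\alpha_t$ are as above and $X_t,Y_t$ are Dyck paths such that
\begin{align}
&\height(X_t)\le\alpha_t\ \text{ and }\ \height(Y_t)\le\alpha_t+1&&\text{for all }t,\label{eq:D1}\\
&\height(Y_t)\ge\alpha_t&&\text{for all peaks }t.\label{eq:D2}
\end{align}
Its \Dfn{skeleton} is the closed walk with bases $\alpha_t$, and its size is $\sum_{t=1}^m(1+|X_t|+|Y_t|)$.

Given a tree necklace, define $\alpha_t$ by \eqref{eq:alpha} and put
\begin{equation}\label{eq:swap}
(X_t,Y_t)=\begin{cases}(L_t,R_t)&\text{if }\height(R_t)=\alpha_t+1,\\(R_t,L_t)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:swap}
This is a size-preserving bijection from tree necklaces to decorated walks.
\end{lemma}

\begin{proof}
The sequence $(\alpha_t)$ in \eqref{eq:alpha} satisfies $\alpha_t=\max(\mu_t,\alpha_{t+1}-1)$. Iterating this recursion shows that it has no other periodic solution. The recursion is equivalent to the conditions
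\begin{equation}\label{eq:three}
\alpha_{t+1}\le\alpha_t+1,\qquad \mu_t\le\alpha_t,\qquad \mu_t=\alpha_t\ \text{ whenever }\alpha_{t+1}\le\alpha_t .
\end{equation}
So a tree necklace is the same as a cyclic sequence of triples $(\alpha_t,L_t,R_t)$ satisfying \eqref{eq:three}.

Fix $\alpha_t$. The condition $\mu_t\le\alpha_t$ says that $\height(L_t)\le\alpha_t$ and $\height(R_t)\le\alpha_t+1$. On the set of such pairs, \eqref{eq:swap} is an involution. So this condition corresponds to \eqref{eq:D1}.

It remains to see that $\mu_t=\alpha_t$ if and only if $\height(Y_t)\ge\alpha_t$. In the first case of \eqref{eq:swap} both statements hold. In the second case both say that $\height(L_t)=\alpha_t$. So the last condition in \eqref{eq:three} corresponds to \eqref{eq:D2}.
\end{proof}

From a decorated walk we build a closed walk $W$. In the skeleton, insert $Y_t$ directly after the $t$-th up step, and insert $X_t$ directly after the down step matched with it. Thus every step of the skeleton is followed by exactly one inserted path, which may be empty.

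\begin{lemma}\label{lem:insert}
This is a bijection from decorated walks of size $n$ to tall closed walks of semilength $n$. The even steps of $W$ are exactly the up steps of the skeleton.
\end{lemma}

\begin{proof}
The path $X_t$ is inserted at height $\alpha_t$, and $Y_t$ at height $\alpha_t+1$. By \eqref{eq:D1}, the rise of an inserted up step is at most its base, so the step is odd.

Consider the $t$-th up step of the skeleton. Let $p\ge t$ be the first peak, which exists by periodicity. Then $\alpha_p\ge\alpha_t$, and $Y_p$ lies in the arch of our step. By \eqref{eq:D2}, this arch reaches height at least $2\alpha_p+1\ge2\alpha_t+1$, so the step is even.

In particular, $W$ is tall by Lemma~\ref{lem:tall}. Moreover, $W$ determines the steps of the skeleton, and with them the inserted paths. So the map is injective.

Conversely, let $W$ be tall. Mark the even steps and the down steps matched with them. By Lemma~\ref{lem:tall}, some steps are marked. An up step inside an odd arch has larger base and smaller rise than that arch, so it is odd as well. Hence odd arches contain no marked steps, while every unmarked step lies in an odd arch. It follows that the part of $W$ between two consecutive marked steps is a concatenation of odd arches with a common base $H$. It is therefore a Dyck path of height at most $H$, placed at height $H$.

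Deleting these parts leaves a closed walk, with bases $\alpha_t$ say. The deleted parts are Dyck paths $X_t,Y_t$ satisfying \eqref{eq:D1}. If $t$ is a peak, the arch of the $t$-th even step in $W$ is $UY_tD$. Its rise $1+\height(Y_t)$ exceeds $\alpha_t$, which is \eqref{eq:D2}. So $W$ comes from a decorated walk.
\end{proof}

We now have everything needed for the main theorem. Let $\Phi_s$ be the composite of the bijections in Proposition~\ref{prop:trees}, Lemma~\ref{lem:swap} and Lemma~\ref{lem:insert}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be the image under $\Phi_s$ of the Kupisch series of $A$. By Lemma~\ref{lem:insert}, the even degrees of $W$ are $2\alpha_1,\dots,2\alpha_m$. Its odd steps are the up steps of the paths $L_t$ and $R_t$, and a step of rise $k$ has degree $2k-1$. The statements about simple modules now follow from Corollary~\ref{cor:parity} and Lemmas~\ref{lem:odd} and~\ref{lem:even}.

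Let $\lambda$ and $\rho$ be as in Lemma~\ref{lem:findim}. Then $\max_t\alpha_t=\max_t\mu_t=\max(\lambda,\rho-1)$. So the largest degree in $W$ is
\[
\max\big(2\max(\lambda,\rho-1),\ 2\max(\lambda,\rho)-1\big)=\max(2\lambda,2\rho-1).
\]
This number is $\max W-1$ by Lemma~\ref{lem:tall}, and it is $\findim A$ by Lemma~\ref{lem:findim}.
\end{proof}

\begin{example}
For the Kupisch series $[3,3,2,4,3,2]$ we have $m=2$, $s=1$, and we may take $(z_0,z_1,z_2)=(1,4,7)$. The tree necklace is
\[
(L_1,R_1)=(\emptyset,UD),\qquad (L_2,R_2)=(UUDD,UD).
\]
Hence $(\mu_1,\mu_2)=(0,2)$ and $(\alpha_1,\alpha_2)=(1,2)$, and \eqref{eq:swap} exchanges the entries of both pairs. The result is the walk in Example~\ref{ex:walk}. Indeed, $S_0,\dots,S_5$ have projective dimensions $3,1,2,1,1,4$.

For $s=2$, the same walk corresponds to $[7,7,6,5,6,5]$. There the projective dimensions are $3,1,1,\infty,1,\infty$, and the finitistic dimension is $4$.
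\end{example}

\subsection{Linear Nakayama algebras}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Connected linear algebras correspond to Kupisch series with exactly one projective simple module. These have total weight $1$ by Corollary~\ref{cor:parity}. By Theorem~\ref{thm:main}, $\Phi_1$ maps them bijectively onto the tall closed walks with exactly one step of degree $0$, that is, with exactly one up step starting at height $0$. These walks are the words $UXD$ starting at height $0$, where $X$ is an arbitrary Dyck path of semilength $n-1$.

Let $T$ be the tree of $X$. The vertices of $T$ correspond to the up steps of $UXD$, with the root corresponding to the first one. The step of a vertex $v$ has base $\depth(v)$ and rise $\height(v)+1$. This gives the formula. Finally, $\gldim A=\height(UXD)-1=\height(X)$.
\end{proof}

\begin{example}
For $[3,4,4,3,2,1]$ the tree necklace is $(\emptyset,\emptyset)$, $(UD,\,UDUUDD)$, and $(\alpha_1,\alpha_2)=(0,1)$. We obtain $X=UUDUUDDDUD$, which has height $3$. The degrees of $UXD$ are $0,2,1,3,1,1$, and $S_0,\dots,S_5$ have projective dimensions $3,2,1,1,1,0$.
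\end{example}

\begin{remark}
For an ordered rooted tree $T$ with $n+1$ vertices, let $g(T)$ be the largest distance between consecutive vertices in the natural labelling of~\cite{KMMRS}. The problem in~\cite{Rub} is to find an explicit bijection $\delta$ from these trees to Dyck paths of semilength $n$ with $\height(\delta(T))=g(T)$.

In \cite[Section~3]{KMMRS}, an explicit bijection $\tau$ is given from ordered products $A=A_1\times\dots\times A_k$ of connected linear Nakayama algebras, with $n$ simple modules in total, to these trees. It satisfies $g(\tau(A))=\gldim A+1$. Let $\delta(\tau(A))$ be the concatenation of the paths $UXD$ attached to $A_1,\dots,A_k$ in the proof above. Every Dyck path factors uniquely into arches, so $\delta$ is a bijection. The height of $\delta(\tau(A))$ is $\max_i\gldim A_i+1=g(\tau(A))$. This solves the problem.
\end{remark}

\section{Cyclic Nakayama algebras}\label{sec:cyclic}

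We first count cyclic algebras by global dimension. We then turn to the multisets of projective dimensions that can occur.

\subsection{The distribution of the global dimension}

A closed walk $W$ is determined by its balanced necklace $N$ of steps together with $j=\min W$. Then $\max W=h(N)+j$, so
\begin{equation}\label{eq:pairs}
\text{tall closed walks correspond to pairs }(N,j)\text{ with }0\le j<h(N).
\end{equation}
Let $\cyc(n,g)$ be the number of isomorphism classes of cyclic Nakayama algebras with $n$ simple modules and global dimension at most $g$. For $k,d\ge1$ put
\[
B_k(d)=2k\sum_{r\ge1}\binom{2d}{d+rk}.
\]
The next theorem contains Theorem~\ref{thm:cyclic}, because $B_k(d)=0$ for $k>d$.

\begin{theorem}\label{thm:count}
Cyclic Nakayama algebras with $n$ simple modules and finite global dimension correspond bijectively to pairs $(N,j)$, where $N$ is a balanced necklace of length $2n$ and $1\le j<h(N)$. Under this bijection, $j(A)=j$ and $\gldim A=h(N)+j-1$. Moreover, for $g\ge0$,
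\begin{multline*}
\cyc(n,g)=\frac1{2n}\sum_{d\mid n}\varphi(n/d)\bigg(4^d-2\binom{2d}{d}\\
+B_{g+2}(d)-B_{\lceil g/2\rceil+2}(d)-B_{\lfloor g/2\rfloor+2}(d)\bigg).
\end{multline*}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:tall}, an algebra of total weight $1$ with walk $W$ has $j(A)=\min W$ and $\gldim A=\max W-1$. It is cyclic if and only if it has no projective simple module, that is, if $\min W\ge1$. Together with \eqref{eq:pairs}, this proves the first two statements.

Let $\nu_h$ be the number of balanced necklaces of length $2n$ and height at most $h$. For $g\ge1$, a necklace $N$ gives an algebra of global dimension $g$ if and only if $1\le g+1-h(N)<h(N)$, and then it gives exactly one. This condition is equivalent to $\lceil g/2\rceil<h(N)\le g$. So there are $\nu_g-\nu_{\lceil g/2\rceil}$ such algebras.

Let $\omega_k$ be the number of closed walks of semilength $n$ with values in $\{0,\dots,k-1\}$. Then $\omega_1=0$ and $\nu_h=\omega_{h+1}-\omega_h$. Summing over the global dimensions $1,\dots,g$ gives
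\[
\cyc(n,g)=\omega_{g+1}-\omega_{\lceil g/2\rceil+1}-\omega_{\lfloor g/2\rfloor+1}.
\]
The path graph on $k$ vertices has eigenvalues $2\cos\frac{r\pi}{k+1}$ for $1\le r\le k$. So the number of its closed walks of length $2d$ with a distinguished starting time is
\[
\sum_{r=0}^{k}\Big(2\cos\frac{r\pi}{k+1}\Big)^{2d}-4^d=(k+1)\binom{2d}{d}+B_{k+1}(d)-4^d ,
\]
by the binomial theorem and orthogonality of roots of unity. There are no closed walks of odd length. Burnside's lemma for the group $\ZZ/2n\ZZ$ therefore gives
\[
\omega_k=\frac1{2n}\sum_{d\mid n}\varphi(n/d)\left((k+1)\binom{2d}{d}+B_{k+1}(d)-4^d\right),
\]
and the formula follows.
\end{proof}

\begin{example}
The numbers of cyclic Nakayama algebras with $n$ simple modules and global dimension $g$ begin as follows.
\[
\begin{array}{c|rrrrrrrrr|r}
n\backslash g&2&3&4&5&6&7&8&9&10&\text{total}\\\hline
2&1&&&&&&&&&1\\
3&2&1&1&&&&&&&4\\
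4&4&4&5&1&1&&&&&15\\
5&6&12&18&7&7&1&1&&&52\\
6&12&33&58&33&34&9&9&1&1&190
\end{array}
\]
\end{example}

\begin{remark}
We have $h(N)\le n$, with equality only for $N=U^nD^n$. This recovers the bound $\gldim A\le n+j(A)-1$ of~\cite{MM}, and the uniqueness of the extremal algebras proved in~\cite{MMZ}. The walk also displays the magnitude. By \cite[Section~4.1]{KMMRS} or~\cite{SW}, this is the number of simple modules of even projective dimension, and so it is the number of even steps.
\end{remark}

Theorem~\ref{thm:main} and \eqref{eq:pairs} also settle the case of infinite global dimension, in which every algebra is cyclic.

\begin{corollary}
For every $s\ge2$,
\[
\sum_A q^{\findim A}=\sum_N\big(q^{h(N)-1}+q^{h(N)}+\dots+q^{2h(N)-2}\big),
\]
where $A$ ranges over the isomorphism classes of cyclic Nakayama algebras with $n$ simple modules and total weight $s$, and $N$ over the balanced necklaces of length $2n$.
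\end{corollary}

By \cite{KMMRS} and \cite{dBKR}, the average global dimension of a connected linear algebra with $n$ simple modules is asymptotic to $\sqrt{\pi n}$. In the cyclic case it is larger by a factor $\pi/2$.

\begin{corollary}
The average global dimension of the cyclic Nakayama algebras with $n$ simple modules and finite global dimension is $\frac12\pi^{3/2}\sqrt n+O(\log n)$.
\end{corollary}

\begin{proof}
For each $g\ge0$, subtract $\cyc(n,g)$ from the total number of algebras, and sum over $g$. This gives
\[
\sum_A\gldim A=\frac1{2n}\sum_{d\mid n}\varphi(n/d)\Big(3\sum_{k\ge2}B_k(d)-B_2(d)\Big).
\]
Since $B_k(d)\le k4^d$, the divisors $d<n$ contribute $O(n^32^n)$, and $B_1(n)$ and $B_2(n)$ are $O(4^n)$. With $\sigma(r)$ the sum of the divisors of $r$, we have
\[
\sum_{k\ge1}B_k(n)=2\sum_{r\ge1}\sigma(r)\binom{2n}{n+r}.
\]
By \cite[Theorem~324]{HW}, $\sum_{r\le x}\big(\sigma(r)-\frac{\pi^2}{6}r\big)=O(x\log 2x)$. The binomial coefficients decrease in $r$, so by partial summation, replacing $\sigma(r)$ by $\frac{\pi^2}{6}r$ causes an error of $O(4^n\log n)$. Using $\sum_{r\ge1}r\binom{2n}{n+r}=\frac n2\binom{2n}{n}$, we find
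\[
2n\sum_A\gldim A=\frac{\pi^2}{2}\,n\binom{2n}{n}+O(4^n\log n).
\]
The number of algebras is $\frac{4^n}{2n}\big(1+O(n^{-1/2})\big)$, and Stirling's formula completes the proof.
\end{proof}

\subsection{The possible projective dimensions}

Our last theorem covers linear and cyclic algebras together. They are the cases $a_0=1$ and $a_0=0$.

\begin{theorem}\label{thm:profiles}
Let $(a_k)_{k\ge0}$ be a sequence of non-negative integers with finite sum. There is a connected Nakayama algebra of finite global dimension with exactly $a_k$ simple modules of projective dimension $k$, for every $k$, if and only if the following hold.
\begin{enumerate}
\item $a_0\le1$, and $\{k\mid a_{2k}>0\}$ is a non-empty interval $\{j,\dots,r\}$.
\item $a_{2k+1}=0$ for all $k>r$.
\item For all $k,l$ with $1\le k\le l+1$,
\[
a_{2k-1}-a_{2l+3}\ \ge\ \sum_{i=k}^{l}\max(a_{2i}-a_{2i+2},\,0).
\]
\end{enumerate}
\end{theorem}

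\begin{proof}
The condition $a_0\le1$ expresses connectedness. By Theorem~\ref{thm:main} and Lemma~\ref{lem:insert}, we must decide whether there is a decorated walk whose skeleton has $a_{2i}$ up steps of base $i$, and whose paths $X_t,Y_t$ together have $a_{2k-1}$ up steps of rise $k$, for all $i\ge0$ and $k\ge1$. Put $p_i=\max(a_{2i}-a_{2i+2},0)$.

Suppose that such a decorated walk exists. The bases of the skeleton form an interval, which gives (1), and (2) follows from \eqref{eq:D1}. For (3), we count the arches of rise $k$ in the paths $X_t,Y_t$. The $a_{2l+3}$ arches of rise $l+2$ are disjoint, and each contains one. Further, there are at least $p_i$ peaks $t$ with $\alpha_t=i$, because every other up step of base $i$ is followed in the skeleton by an up step of base $i+1$. For such a peak with $k\le i\le l$, the path $Y_t$ has height $i$ or $i+1$. So it contains an arch of rise $k$ and no arch of rise $l+2$. All arches of rise $k$ found in this way are distinct, which proves (3).

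Conversely, assume (1)--(3). We build a skeleton by starting with $(UD)^{a_{2j}}$ at height $j$. For $i=j,\dots,r-1$ in turn, we distribute $a_{2i+2}$ copies of $UD$ among the $a_{2i}$ arches of base $i$, leaving as few of them empty as possible. The result has exactly $p_i$ peaks of base $i$.

For $k\ge1$ let $b_k=a_{2k-1}-a_{2k+1}$. This is non-negative by the case $l=k-1$ of (3), and it vanishes for $k>r+1$ by (2). Take $b_k$ copies of the pyramid $U^kD^k$ for each $k$. Together they have $\sum_{i\ge k}b_i=a_{2k-1}$ up steps of rise $k$.

We claim that the peaks of positive base can be assigned distinct pyramids, such that a peak of base $i$ receives a pyramid of height $i$ or $i+1$. Given a set of such peaks, split the set of their bases into maximal intervals $\{k,\dots,l\}$. The intervals $\{k,\dots,l+1\}$ of permitted heights are pairwise disjoint. By (3), each of them accounts for $a_{2k-1}-a_{2l+3}\ge p_k+\dots+p_l$ pyramids. So the claim follows from Hall's marriage theorem.

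For each peak $t$ of positive base, let $Y_t$ be its pyramid, and let all other $X_t$ and $Y_t$ be empty. Then append all unused pyramids to one path $Y_t$ with $\alpha_t=r$. They have height at most $r+1$, so \eqref{eq:D1} and \eqref{eq:D2} hold. This is the required decorated walk.
\end{proof}

\end{document}
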